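# Uniform and optimal Łojasiewicz–Simon exponents for open elastic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Łojasiewicz–Simon gradient inequality for the elastic energy of clamped curves in $\mathbb R^d$ holds with one exponent $\theta_0>0$, the same for all critical points, boundary data, dimensions and length penalties. Consequently the length-penalized elastic flow converges smoothly, without reparametrization, at a universal polynomial rate. In the plane the optimal exponent is $1/4$ for the free energy. For the penalized energy it is $1/6$, apart from at most finitely many elasticae, for which $1/14$ is admissible. The corresponding rate $t^{-1/4}$ is attained by a solution of the flow.

## 1 Introduction

Let $I=[0,1]$, $d\ge2$ and $\lambda\ge0$. For a regular curve $f:I\to\mathbb R^d$ with unit tangent $T=\partial_sf$ and curvature vector $\kappa=\partial_sT$, set
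$$E(f)=\int_I\big(\tfrac12|\kappa|^2+\lambda\big)\,ds,\qquad \nabla E(f)=\nabla_s^2\kappa+\tfrac12|\kappa|^2\kappa-\lambda\kappa ,$$
where $\nabla_s$ is the normal part of $\partial_s$. The clamped elastic flow is
$$\partial_tf=-\nabla E(f),\qquad f\text{ and }T\text{ fixed on }\partial I.\tag{1.1}$$
For $\lambda>0$, Lin [12] proved global existence and subconvergence to an elastica. Full convergence is due to Novaga and Okabe [14] in the plane, and to Dall'Acqua, Pozzi and Spener in every dimension.

**Theorem 1.1** ([8, Theorem 1.2]). *For $\lambda>0$, the global smooth solution of (1.1) converges in $L^2$ to a critical point of $E$, after a time-dependent reparametrization.*

Their proof rests on a Łojasiewicz–Simon inequality [19, 5]. Its exponent $\theta\in(0,\frac12]$ is unspecified and depends on the limit, and it gives the rate $t^{-\theta/(1-2\theta)}$ if $\theta<\frac12$. The method has since yielded smooth convergence, up to reparametrization, for closed curves [13], curves in manifolds [15], and constrained flows [16, 10]. These works give no lower bound for $\theta$, as Pozzetta points out in the introduction of [15]. Such a bound is not automatic, since elasticae form a noncompact family and may have arbitrarily many inflection points. We prove the following.

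**Theorem 1.2.** *There is an absolute constant $\beta_0>0$ with the following property. Let $d\ge2$, $\lambda>0$, and let $f$ be a global smooth solution of (1.1). Then there is a regular critical point $f_\infty$ such that, without reparametrization,*
$$\|f(t)-f_\infty\|_{C^j(I)}\le C_j\,t^{-\beta}\qquad(t\ge1,\ j\in\mathbb N)\tag{1.2}$$
*with $\beta=\beta_0$ and constants $C_j$ depending on $f$. For $d=2$ the following hold.*

1. *(1.2) holds with $\beta=\frac14$ unless $f_\infty$ belongs to a finite list of curves, up to similarity and reparametrization. It always holds with $\beta=\frac1{12}$.*
2. *There is a solution converging to a strict local minimizer with $\|f(t)-f_\infty\|_{C^1}\ge c\,t^{-1/4}$ for $t\ge1$.*

The underlying gradient inequalities are Theorems 2.1 and 2.2. Two points remain open: we do not know whether the finite list is empty, and we do not compute $\beta_0$ for $d\ge3$.

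Our strategy is to turn the gradient inequality into an inequality between elasticae, and then to use that these are given by quadratures [11]. Uniformity comes from o-minimality. Finiteness of the set of Łojasiewicz exponents is familiar in polynomially bounded structures (see [9, 2]); our family is definable only in $\mathbb R_{\rm an,exp}$.

In the plane we bound the multiplicity of a critical point by a Picard–Fuchs equation along an algebraic curve. This idea is borrowed from the use of the Manin map for sections of elliptic surfaces [7, 21]. Schneider's transcendence theorems then exclude almost all accidental degeneracies. Degenerate planar elasticae of fixed length were located by Sachkov [17]. Slow convergence to degenerate critical points is known for other geometric problems [1, 4].

Section 2 contains the notation, the gradient inequalities and a reduction lemma. The inequalities are proved in Sections 3 and 4, and Theorem 1.2 in Section 5. The polynomial computations are collected in the Appendix.

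## 2 Notation

An *elastica* is a critical point of $E$ under clamped boundary conditions. We call $\theta\in(0,\frac12]$ *admissible* for an elastica $\bar f$ if there are $C,\sigma>0$ such that
$$|E(f)-E(\bar f)|^{1-\theta}\le C\|\nabla E(f)\|_{L^2(ds)}$$
for all regular $f\in H^4$ with the clamped data of $\bar f$ and $\|f-\bar f\|_{H^2}<\sigma$. Any smaller positive exponent is then admissible too.

**Theorem 2.1.** *There is an absolute constant $\theta_0\in(0,\frac16]$ that is admissible for every elastica, for all $d\ge2$ and $\lambda\ge0$.*

**Theorem 2.2.** *Let $d=2$.*

1. *If $\lambda=0$, then $\frac14$ is admissible for every elastica, and no larger number has this property.*
2. *If $\lambda>0$, then $\frac1{14}$ is admissible for every elastica, and $\frac16$ is admissible for all but finitely many, up to rigid motions and reparametrization. For infinitely many elasticae, $\frac16$ is the largest admissible exponent.*

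Reparametrization by constant speed is continuous in $H^2$. We may therefore work on the analytic Hilbert manifold $\mathcal M$ of curves $f=L\int_0^\cdot T$, where $L>0$, $T\in H^1(I;S^{d-1})$ and $T(0)=T_0$ is fixed. Put
$$z=f(1),\qquad b(f)=(T(1),z).$$
The map $b$ is a submersion. Indeed, a covector annihilating its range has a $z$-component that is everywhere parallel to $T$ and orthogonal to $z$. That component vanishes, and then so does the other.

The elasticae are the critical points of $E$ on the fibres of $b$. Each has a Lagrange multiplier $p\in\mathbb R^d$ with
$$\nabla_s\kappa=p-(p\cdot T)T,\qquad|\kappa|^2=2(\lambda+p\cdot T),\tag{2.1}$$
$$dE=\pi\cdot db\quad\text{where }\pi=(\kappa(1),-p),\qquad E=p\cdot z+2\lambda L.\tag{2.2}$$
They form an analytic manifold $\Lambda$ with coordinates $(\kappa(0),\nabla_s\kappa(0),L)$. We write $r=|p|$ and $q=r^2$.

Fix $\bar f\in\Lambda$, and mark its data with a bar. The Hessian of $E$ on the fibre through $\bar f$ is coercive up to a compact term, so its kernel $K$ has finite dimension. Let $\xi$ be the $L^2$-projection of $f-\bar f$ onto $K$, and complete $(b,\xi)$ to analytic coordinates $(b,\xi,\eta)$. The Hessian in $\eta$ is invertible. After translating $\eta$, we may thus assume that $\partial_\eta E=0$ exactly when $\eta=0$. Set
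$$\Phi(b,\xi)=E(b,\xi,0),\qquad g(\xi)=\Phi(\bar b,\xi)-\bar E .$$
On the fibre $b=\bar b$ we have
$$|E-\bar E-g(\xi)|\le C\|\eta\|^2,\qquad\|\eta\|+|\nabla g(\xi)|\le C\|\nabla E\|_{L^2}.\tag{2.3}$$
On $\Lambda$ define
$$U=|E-\bar E-\pi\cdot(b-\bar b)|,\qquad V=|b-\bar b| .$$
Let $\mu$ be the *multiplicity* of $\bar f$, that is, the dimension of the local algebra of $b|_\Lambda$ at $\bar f$.

**Lemma 2.3.** *For $\theta\in(0,\frac12]$ the following are equivalent:*

- *(a) $\theta$ is admissible;*
- *(b) $|g|^{1-\theta}\le C|\nabla g|$ near $0$;*
- *(c) $U^{1-\theta}\le CV$ on $\Lambda$ near $\bar f$.*

*Moreover, $\mu$ is the Milnor number of $g$. If $\mu<\infty$, then $1/(\mu+1)$ is admissible.*

*Proof.* By (2.3), (b) implies (a). At a point $(\bar b,\xi,0)$ we have $dE=\nabla g\cdot d\xi$ along the fibre, and $d\xi$ is bounded by the $L^2$-norm of the normal variation. Such a curve therefore lies in $H^4$ and satisfies $\|\nabla E\|_{L^2}\le C|\nabla g|$. Hence (a) implies (b).

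Locally $\Lambda=\{\eta=0,\ \partial_\xi\Phi=0\}$. We claim that $\partial_b\partial_\xi\Phi$ has rank $\dim K$ at $\bar f$. Otherwise a nonzero element of $K$ lies in the kernel of the Hessian of $E-\bar\pi\cdot b$ on all of $T_{\bar f}\mathcal M$. It then solves the linearization of the first equation in (2.1), with $T(1)$, $\kappa(1)$ and $p$ unchanged. By uniqueness for ordinary differential equations, it merely prolongs $\bar f$ backwards by some length $l$. Then $0=\delta z=lT_0$, a contradiction.

Taylor's formula in $b$ gives, on $\Lambda$,
$$g(\xi)=E-\bar E-\pi\cdot(b-\bar b)+O(V^2),\qquad|\nabla g(\xi)|\le CV.\tag{2.4}$$
By the claim, every small $\xi$ belongs to a point of $\Lambda$ with $V\le C|\nabla g(\xi)|$. So (b) and (c) are equivalent.

Finally, the local algebra of $b|_\Lambda$ is $\mathbb R\{\xi\}/(\nabla g)$. If its dimension $\mu$ is finite, then $|\xi|^\mu\le C|\nabla g|$. The Bochnak–Łojasiewicz inequality $|g|\le C|\xi||\nabla g|$ [3] now gives (b) with $\theta=1/(\mu+1)$. ∎

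## 3 Proof of the Łojasiewicz–Simon inequality in all dimensions

"Definable" means definable in $\mathbb R_{\rm an,exp}$. We use three facts.

- This structure is o-minimal [9].
- Integrals of semialgebraic functions, where finite, are definable functions of their parameters [6].
- Globally subanalytic functions of one variable have Puiseux expansions [9].

*Proof of Theorem 2.1.* We verify Lemma 2.3(c). An elastica lies in the span of $T_0$, $\kappa(0)$ and $p$. Two elasticae with the same $T_0$ thus lie in a common subspace of dimension at most $5$. By orthogonal invariance it suffices to treat $d=5$.

*Step 1: two periods are definable.* Let $w=(\kappa(0),p)$; these data determine $\lambda$. Call $w$ *generic* if $T_0,\kappa(0),p$ are linearly independent and $y=p\cdot T$ is not constant. Generic data are dense for each fixed $\lambda$.

In the oriented span of the three vectors, $j=p\cdot(T\times\kappa)>0$ is constant, and so is $T\times\kappa-f\times p$. Let $\vartheta$ be the azimuth of $T$ about $p$. Then
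$$y_s^2=2(\lambda+y)(q-y^2)-j^2=2(y-y_0)(y-y_1)(y_2-y),\qquad\vartheta_s=\frac{jr}{q-y^2},$$
with $y_0<-r<y_1<y_2<r$. The period of $y$ is
$$\omega(w)=\sqrt2\int_0^\pi\big(y_1-y_0+(y_2-y_1)\sin^2\tfrac t2\big)^{-1/2}dt .$$
It extends continuously to all $w$, with values in $(0,\infty]$.

The increment $\Theta(w)$ of $\vartheta$ over one period is at most $5\pi$. To see this, estimate $r/(q-y^2)$ by $1/(r-y)$ for $y\ge0$ and by $1/(r+y)$ for $y\le0$. Use $j^2=2|(r\mp y_0)(r\mp y_1)(r\mp y_2)|$ and
$$\int_{y_1}^{y_2}\frac{\sqrt{(r\mp y_1)(r\mp y_2)}\;dy}{(r\mp y)\sqrt{(y-y_1)(y_2-y)}}=\pi .$$
The remaining factor $|(r\mp y_0)/(y-y_0)|^{1/2}$ is at most $\sqrt2$ in the first case and at most $1$ in the second.

The quantities $s$, $\vartheta$, $p\cdot f=\int y\,ds$ and $E=\int(2\lambda+y)\,ds$ are integrals of semialgebraic functions of $y$, and $\vartheta$ is bounded on two periods. Hence $\omega$, $\Theta$, and the values of $T,\kappa,f,E$ at arc length $s\in[0,2\omega(w)]$ are definable functions of $(w,s)$ for generic $w$.

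*Step 2: an enlarged family.* At arc length $n\omega+s$, the vectors $T$ and $\kappa$ are their values at $s$ rotated by $n\Theta$ about $p$. The numbers $p\cdot f$ and $E$ increase by $n$ times their values at $\omega$. The conservation law determines $f\times p$. Thus $U$ and $V$ are semialgebraic expressions in the functions of Step 1, in $n$, $\bar b$, $\bar E$, and in $\cos n\Theta$ and $\sin n\Theta$.

Consider parameters $a=(\bar w,\bar s,\bar\Theta,\varphi,n,\varepsilon,\bar b,\bar E)$ with $n\ge0$ *real* and $\varphi\in[0,2\pi]$. We require that either $n=0$ or $\omega$ is bounded on $\{|w-\bar w|<\varepsilon\}$. Let $\Omega_a$ be the set of $(w,s)$ with $w$ generic, $\lambda(w)=\lambda(\bar w)$ and
$$0\le s\le2\omega(w),\quad|w-\bar w|<\varepsilon,\quad|s-\bar s|<\varepsilon,\quad n|\Theta(w)-\bar\Theta|<1 .$$
Define $U_a,V_a$ on $\Omega_a$ by the expressions above, with $n\Theta$ replaced by $\varphi+n(\Theta-\bar\Theta)$, and truncate both at $1$. This is a definable family. Therefore
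$$\theta(a)=\sup\{\theta\in(0,\tfrac12]:\ U_a^{1-\theta}\le CV_a\text{ on }\Omega_a\text{ for some }C\},\qquad\sup\emptyset=0,$$
is a definable function of $a$.

For each *fixed* $a$, the set $\Omega_a$ and the functions $U_a,V_a$ are globally subanalytic. Indeed, they involve only the analytic flow of (2.1) for bounded data and bounded arc length. Here $\omega$ is a first return time, and $\Theta$ is a bounded continuous argument of a subanalytic map to the circle. The Puiseux expansion of $u\mapsto\inf\{V_a:U_a\ge u\}$ shows that $\theta(a)$ is rational, and that the supremum is attained when positive.

A definable set of rational numbers is finite. Let $\theta_0$ be the least positive value of $\theta(a)$.

*Step 3: conclusion.* Let $\bar f$ have data $(\bar w,\bar L)$. If $\omega(\bar w)=\infty$, take $n=0$. Otherwise choose an integer $n\ge0$ with $\bar s=\bar L-n\omega(\bar w)\in(0,2\omega(\bar w))$.

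Take $\varepsilon$ small and $\varphi\equiv n\bar\Theta\pmod{2\pi}$. For finitely many values of $\bar\Theta$, the sets $\Omega_a$ then cover all generic elasticae near $\bar f$, and on them $U_a,V_a$ are the true $U,V$. The classical Łojasiewicz inequality for $g$ and Lemma 2.3 give $\theta(a)>0$. Hence $\theta(a)\ge\theta_0$. So (c) holds with $\theta_0$ for generic data, and by continuity for all data near $\bar f$.

The bound $\theta_0\le\frac16$ follows from Section 4.4. ∎

## 4 Proof of the Łojasiewicz–Simon inequality in the plane

Let $N=T^\perp$ and $\kappa=kN$, so that $k_s=p\cdot N$. Let $\vartheta$ be the tangent angle. In this section and in the Appendix, $x=k(0)$ and $y=k(1)$. The indices $0,1$ on $T$ and $N$ refer to the endpoints.

### 4.1 An algebraic curve

A straight segment has positive definite second variation, so $\mu=1$. If $k$ has no zero, then $p$ is a local coordinate on $\{T_1=\bar T_1\}\subset\Lambda$, and $\partial z/\partial p=-\int k^{-2}\,T\otimes T\,ds$ is definite. Again $\mu=1$. From now on we assume that $k\not\equiv0$ has a zero. Then $q>\lambda^2$.

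Near $\bar f$, the map $(T_1,p,x,y)$ identifies $\Lambda$ with the manifold given by the first two equations in (4.1) below. Moreover $y-x=p\cdot z^\perp$. Fix $T_1=\bar T_1$, and put
$$\ell=p\cdot\bar z,\qquad e=p\cdot(z-\bar z).$$
Since $p\neq0$, the multiplicity $\mu$ is the intersection number of $\{e=0\}$ with the complex algebraic set
$$\mathcal C:\qquad x^2=2(\lambda+p\cdot T_0),\quad y^2=2(\lambda+p\cdot T_1),\quad y-x=p\cdot\bar z^\perp.\tag{4.1}$$
On $\mathcal C$ we have $z=\bar z+ep/q$, so (2.2) gives
$$d(E+e)=e\,dr/r,\qquad E=\ell+e+2\lambda L.\tag{4.2}$$

*Proof of Theorem 2.2(1).* Let $\lambda=0$. Then $\bar\ell=\bar E>0$ and $d\ell=-2\,de+e\,dr/r$. So $e$ and $\ell-\bar E$ have the same order on each branch of $\mathcal C$. On $\{\ell=\bar E\}$, system (4.1) becomes
$$x^2=a_0+b_0(y-x),\qquad y^2=a_1+b_1(y-x),\qquad(a_i,b_i)=\frac{2(\bar E\,\bar z\cdot T_i,\ \bar z^\perp\cdot T_i)}{|\bar z|^2}\ne0 .$$
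If $b_0b_1=0$, every solution has multiplicity at most $2$. Otherwise, eliminating $y$ gives the quartic
$$(x^2+b_0x-a_0)^2-b_0^2a_1-b_0b_1(x^2-a_0).$$
It could be a fourth power only if $b_1=0$. Thus $\mu\le3$, and $\frac14$ is admissible.

For one period between inflection points we have $T_0=T_1\perp\bar z$. The quartic is then $x^3(x+2b_0)$, so $\mu=3$. Since $\dim K\ge2$ would force $\mu\ge4$, the function $g$ has one variable and vanishes to order exactly $4$. By Lemma 2.3, no exponent above $\frac14$ is admissible. ∎

### 4.2 The multiplicity for $\lambda>0$

By scaling we take $\lambda=\frac12$. Put
$$W=xy\bar z+xN_1-yN_0,\qquad D=p\cdot W,\qquad B=p^\perp\cdot W,$$
$$F=xy|\bar z|^2+2\bar z\cdot(xN_1-yN_0)+2(1-T_0\cdot T_1)+(y-x)^2(2-xy).$$
On $\mathcal C$ one has $B=-\frac12(y-x)(xy-1)$ and $xyF=|W|^2-4B^2$. The $3\times3$ minors of the Jacobian of (4.1) define a vector field tangent to $\mathcal C$:
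$$p'=W,\qquad x'=y\,\bar z\cdot T_0+T_0\cdot N_1,\qquad y'=x\,\bar z\cdot T_1-T_1\cdot N_0 .$$
It vanishes exactly at the singular points of $\mathcal C$.

**Lemma 4.1.** *On $\mathcal C$ we have $(4q-1)e'=(E+e-3\ell)D+F$.*

*Proof.* Write $p=r(\cos\varphi,\sin\varphi)$ and $\psi=\vartheta-\varphi$. Suppose first that $xy\ne0$. Then $L=\int d\psi/k$ with $k^2=1+2r\cos\psi$, along a contour avoiding the zeros of $k$. We have
$$d\Big(\frac{\sin\psi}k\Big)=\Big(\frac{\cos\psi+2r}{2k}-\frac{(4q-1)\cos\psi}{2k^3}\Big)d\psi .$$
It follows that
$$L_\varphi=\frac{y-x}{xy},\qquad(4q-1)\,rL_r=2\ell-\frac{2D}{xy}-p\cdot z-2qL.\tag{4.3}$$
By (4.2), $\ell'+L'=-2e'+eD/q$. Insert (4.3) together with
$$r'/r=D/q,\qquad\varphi'=B/q,\qquad q\ell'=\ell D-(y-x)B,\qquad D^2+B^2=q|W|^2 .$$
This gives the assertion. It extends to $xy=0$ by continuity in the elastica and in $\bar z$. ∎

Define the polynomial
$$P=(3\ell-\bar E)D-F .$$
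For any point of $\mathcal C$ and any number $\bar E$, let $\nu=1+\operatorname{ord}P$ if the point is smooth. At a node, let $\nu$ be the sum of the orders of $P$ on the two branches.

We call the data $(T_1,\bar z)$ *special* if they equal $(T_0,0)$ or $(-T_0,\pm2N_0)$. The following is proved in the Appendix.

**Proposition 4.2.** *For real data that are not special, the following hold.*

- *(a) The curve $\mathcal C$ is reduced and has at most a node, where the vector field has a simple zero on each branch. Always $\nu\le13$.*
- *(b) For fixed data, $\nu\ge6$ holds for only finitely many pairs consisting of a real point with $q>\frac14$ and a real $\bar E$.*
- *(c) The data admitting such a pair form a semialgebraic set of dimension at most $1$.*

Lemma 4.1 reads $(4q-1)e'=(E+e-\bar E)\,rr'-P$. By (4.2), $E+e-\bar E$ vanishes to higher order than $e$ on each branch. So $e'$ and $P$ have the same order, and
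$$\mu=\nu\le13\quad\text{for data that are not special.}\tag{4.4}$$

We now treat the special data. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals with parameter $m=\frac12+\frac1{4r}$. The curvature has period $4\mathbf K/\sqrt r$. Over one period the curve advances by $Z(r)p/r$, where
$$Z(r)=4(2\mathbf E-\mathbf K)/\sqrt r .$$
The function $Z$ has exactly one zero, and it is simple.

*Data $(T_0,0)$.* Here $\bar f$ consists of $n$ whole periods and $Z(\bar r)=0$. As coordinates on $\Lambda$ use $r$, the initial phase, and $\varepsilon=L-4n\mathbf K/\sqrt r$. We have $b=\bar b$ on the curve $\{r=\bar r,\ \varepsilon=0\}$. There
$$\partial_rb=(0,nZ'p/r),\qquad\partial_\varepsilon b=(xN_0,T_0).$$
These are independent, because $(x,p\cdot N_0)\ne0$. Hence $V\ge c(|r-\bar r|+|\varepsilon|)$. Since $dE=\pi\cdot db$, also $U\le C(|r-\bar r|+|\varepsilon|)^2$. So $\frac12$ is admissible.

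*Data $(-T_0,\pm2N_0)$.* By Appendix A.1, $\mathcal C$ consists of a simple line, on which $\mu=\nu\le3$, and a triple line. On the triple line $x=y=\pm1$, $\varphi$ is constant and $D=0$. Then (4.2) and (4.3) give
$$(4q-1)\,de/dr=(E+e-3\ell)\,r .$$
Thus $\mu=3$, unless $\bar E=3\bar\ell$, in which case $\mu=6$.

By Lemma 2.3, $\frac1{14}$ is admissible in all cases.

### 4.3 Finitely many exceptions

We use two theorems of Schneider [18, Chapter II, §4].

- An elliptic integral of the first kind with algebraic coefficients, along a path with algebraic endpoints, is zero or transcendental.
- The ratio $\mathbf E/\mathbf K$ is transcendental for algebraic $m\in(0,1)$.

Fix $T_0=(1,0)$. An elastica is determined by the tuple $(T_1,z,p,x,y,E)$, since $L=E-p\cdot z$. Suppose $\frac16$ is not admissible for it. By Proposition 4.2, (4.4) and the discussion of special data, its tuple lies in a fixed semialgebraic set $\mathcal Z$ of dimension at most $1$, defined over $\mathbb Q$.

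Suppose that $\mathcal Z$ contains the tuples of infinitely many elasticae with $q>\frac14$. Let $n$ denote their numbers of whole periods.

*Case 1: $n$ is bounded.* The quantities $L$ and $p\cdot z$ are integrals of semialgebraic functions of $k$. So the tuples of elasticae with $n\le n_0$ form a definable set. Its intersection with $\mathcal Z$ is infinite, hence contains an arc, hence a point with algebraic coordinates. At that point
$$L=\int\frac{dk}{\sqrt{q-\frac14(k^2-1)^2}}$$
is a nonzero algebraic number. This contradicts the first theorem.

*Case 2: $n\to\infty$ along a sequence.* Then $L\sqrt r\to\infty$, and we may assume that the tuples tend to infinity along one half-branch of $\mathcal Z$. On that half-branch, $m$ and $h=1+p\cdot z/(rL)$ are semialgebraic over the real algebraic numbers. Their finite limits are therefore algebraic. For our elasticae,
$$h=\frac1L\int(1+\cos\psi)\,ds=\frac{2\mathbf E}{\mathbf K}\big(1+O(1/n)\big).$$
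If $\lim m<1$, this contradicts the second theorem. If $m\to1$, then $h\asymp1/|\log(1-m)|$, which is incompatible with Puiseux expansions.

Thus there are only finitely many exceptions.

### 4.4 Optimality

The function $Z$ is negative near $r=\frac12$, positive for large $r$, and tends to $0$ as $r\to\infty$. So it has a positive maximum at some $r_*$. Let $f_n$ be the elastica with $r=r_*$ that consists of $n\ge1$ whole periods and starts at an inflection point.

For $f_n$ we have $T_1=T_0$, and $x=y=0$ is the node of $\mathcal C$. On the branch $x=y=u$ the elasticae consist of $n$ whole periods, and
$$r=r_*(1-u^2),\qquad e=nr\,\big(Z(r)-Z(r_*)\big)=O(u^4).$$
By Appendix A.1(ii), the orders of $e$ on the two branches are then exactly $4$ and $1$. Hence $Z''(r_*)<0$ and $\mu=5$. The order $1$ shows that $db|_\Lambda$ has rank at least $2$, so $\dim K=1$. Therefore
$$g(\xi)=a\xi^6+O(\xi^7),\qquad a\ne0.\tag{4.5}$$
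By Lemma 2.3, $\frac16$ is the largest admissible exponent for every $f_n$. This completes the proof of Theorem 2.2. ∎

**Lemma 4.3.** *In (4.5) we have $a>0$. The Hessian at $f_1$ is nonnegative. In particular, $f_1$ is a strict local minimizer.*

*Proof.* On the branch above, $\xi\asymp u$ and $V=O(u^4)$. By (2.4) and (4.2),
$$g(\xi)=E+e-\bar E+O(u^8)=\tfrac n6Z''(r_*)(r-r_*)^3+O(u^8).$$
Since $r<r_*$, this gives $a>0$.

Now let $n=1$. Let $\chi$ be the variation of $\vartheta$ at fixed arc length, and $l$ the variation of $L$. Because $k$ vanishes at both ends, $\chi\in H_0^1(0,L)$. For the same reason, the Hessian is
$$Q(\chi)=\int\big(\chi_s^2-(p\cdot T)\chi^2\big)\,ds,\qquad\text{subject to}\quad\int\chi N\,ds+lT_0=0 .$$
The function $k$ is a null function of $Q$ with exactly one interior zero. So $Q$ has index $1$ on $H_0^1$.

Replace $p$ by $p+\tau N_0$, keeping one whole period that starts at an inflection point with tangent $T_0$. The resulting variation $\chi_0\in H_0^1$ solves $\partial_s^2\chi_0+(p\cdot T)\chi_0=N\cdot N_0$. Hence
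$$Q(\chi_0,\chi)=-N_0\cdot\int\chi N\,ds ,$$
which vanishes for all $\chi$ satisfying the constraint. Since $z=Z(r)p/r$ and $Z'(r_*)=0$,
$$Q(\chi_0)=-N_0\cdot\partial_\tau z=-Z(r_*)\,(p\cdot T_0)^2/r_*^3<0 .$$
So $Q\ge0$ on the $Q$-orthogonal complement of $\chi_0$, which contains the constrained variations. ∎

## 5 Main result: rate of convergence to elastica

Write $\dot f=\partial_tf$, and let $\tilde f$ be the constant speed reparametrization of $f$. By [12, Theorem 1 and its proof], the length is bounded above and below, and $\tilde f$ is bounded in every $C^j$. Moreover $\tilde f(t_i)$ converges to an elastica $\bar f$ for some $t_i\to\infty$. Put
$$H=E(f)-E(\bar f)\ge0,\qquad G=\|\dot f\|_{L^2(ds)}^2=-H'.$$

*Proof of (1.2) and of Theorem 1.2(1).* Let $\theta<\frac12$ be admissible for $\bar f$. We may assume $H>0$, since otherwise the flow becomes stationary.

The tangential velocity of $\tilde f$ is bounded by $C\int|\kappa\cdot\dot f|\,ds$, so $\|\partial_t\tilde f\|_{L^2}\le C\sqrt G$. While $\tilde f$ is $H^2$-close to $\bar f$, admissibility gives $-(H^\theta)'\ge c\sqrt G$. The $L^2$-displacement after time $t_i$ is thus at most $CH(t_i)^\theta$. By interpolation with the $C^j$ bounds, $\tilde f$ stays close to $\bar f$ for all $t\ge t_i$ if $i$ is large. Then $H'\le-cH^{2-2\theta}$, and
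$$\int_t^\infty\sqrt G\le CH(t)^\theta\le Ct^{-\theta/(1-2\theta)}.\tag{5.1}$$

Differentiate (1.1) in time. In the constant speed parameter, $\dot f$ solves a linear system
$$\partial_t\dot f=-L^{-4}\partial_x^4\dot f+\sum_{i\le3}A_i\,\partial_x^i\dot f,\qquad\dot f=\partial_x\dot f=0\ \text{ on }\partial I .$$
All derivatives of its coefficients are bounded uniformly in time. The smoothing estimates for linear parabolic systems [20] give
$$\sup_I|\partial_s^j\dot f(t+1)|\le C_j\sqrt{G(t)}\qquad\text{for every }j.\tag{5.2}$$

Return to the original parameter, and let $w=\log|\partial_xf|$. Then $\partial_tw=-\kappa\cdot\dot f$, which is integrable in time by (5.1) and (5.2). So $w$ is bounded. Since $\partial_x=e^w\partial_s$, the derivative $\partial_t\partial_x^jw$ is a combination of the $\partial_s^i(\kappa\cdot\dot f)$, $i\le j$. Its coefficients involve only $w,\dots,\partial_x^{j-1}w$. By induction, $w$ is bounded in every $C^j$.

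Therefore $\|\dot f(t+1)\|_{C^j}\le C_j\sqrt{G(t)}$. By (5.1), $f(t)$ converges to a regular curve, and (1.2) holds with $\beta=\theta/(1-2\theta)$. It remains to insert $\theta=\theta_0$, $\frac16$ and $\frac1{14}$. ∎

*Proof of Theorem 1.2(2).* By scaling let $\lambda=\frac12$, and take $\bar f=f_1$. By Lemma 4.3, near $\bar f$ on its fibre,
$$H\asymp\xi^6+\|\eta\|^2.\tag{5.3}$$
Let $\xi_0>0$ be small. Choose a smooth initial curve with $\xi\ge\xi_0$ and $H\le C\xi_0^6$ that agrees with $\bar f$ near the endpoints. Such a curve exists by approximating $(\bar b,2\xi_0,0)$ in $H^2$, and it satisfies all compatibility conditions. By (5.3), $\tilde f$ stays near $\bar f$. It converges to $\bar f$, the only critical point nearby. Below, $o(1)$ refers to $\xi_0\to0$.

*Step 1.* We have $|\xi'|\le C\sqrt G$. Put $t_1=\epsilon\xi_0^{-4}$ with a small fixed $\epsilon>0$. On $[0,t_1]$, the coordinate $\xi$ moves by at most $C\sqrt{t_1H(0)}\le\xi_0/2$, so $H\ge c\xi_0^6$ there. At some time in this interval,
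$$G\le H(0)/t_1\le R_0H^{5/3},$$
with $R_0$ independent of $\xi_0$.

*Step 2.* We claim that, as long as $G$ is small,
$$G'\le-cG+CH^{5/3}.\tag{5.4}$$
Differentiating $H'=-G$ gives
$$G'=-2E''(f)(\dot f,\dot f)+\int|\dot f|^2\,\kappa\cdot\dot f\,ds .$$
Work in the constant speed parameter. The last integral is at most $C\sqrt G\,\|\dot f\|_{H^2}^2$.

The bounds on $E$ and $G$ give an $H^4$ bound for $\tilde f$, so $\tilde f$ is $H^3$-close to $\bar f$. Hence $\dot f$ differs from a normal field along $\bar f$ by $o(1)\|\dot f\|_{H^2}$ in $H^2$. Let $\psi_0$ be the normal part of a generator of $K$. Lemma 4.3 and the continuity of $E''$ on $H^2$ give
$$E''(f)(\dot f,\dot f)\ge c\|\dot f\|_{H^2}^2-C\langle\dot f,\psi_0\rangle_{L^2}^2 .$$
Test $\dot f=-\nabla E$ with the coordinate field $\partial_\xi$, which spans $K$ at $\bar f$. Since $\partial_\xi E=g'(\xi)+O(\|\eta\|^2)$, (2.3) yields
$$\langle\dot f,\psi_0\rangle_{L^2}^2\le C\xi^{10}+o(1)G .$$
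Together with (5.3), this proves (5.4).

*Step 3.* For $R=G/H^{5/3}$, (5.4) gives
$$R'\le-cR+C+\tfrac53R^2H^{2/3}.$$
Enlarge $R_0$, and then decrease $\xi_0$, so that the right side is negative at $R=R_0$. The inequality $G\le R_0H^{5/3}$ then persists. Thus $H'\ge-R_0H^{5/3}$, and $H\ge ct^{-3/2}$ for large $t$.

By (2.3) and (5.3), $H\le C\xi^6+CG\le C\xi^6+CH^{5/3}$. Hence $|\xi|\ge ct^{-1/4}$. Finally,
$$|\xi|\le C\|\tilde f-\bar f\|_{L^2}\le C\|f-f_\infty\|_{C^1}.$$
Since $H>0$ at all times, the lower bound holds for all $t\ge1$ after decreasing $c$. ∎

## A Technical proofs

We prove Proposition 4.2, writing $z,E$ for $\bar z,\bar E$. Let $\delta$ be the angle from $T_0$ to $T_1$. In A.1–A.3 we describe $\mathcal C$ and prove (a) and (c). In particular we check that $D\not\equiv0$ and $P\not\equiv0$ on each component. Part (b) is proved in A.4.

### A.1 Symmetric, parallel and antiparallel data

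Choose axes so that $T_0=(c_*,-s_*)$ and $T_1=(c_*,s_*)$. Put $x=u-v$ and $y=u+v$. Then $\mathcal C$ is given by
$$u^2+v^2=1+2c_*p_1,\qquad uv=s_*p_2,\qquad2v=z_1p_2-z_2p_1,$$
and
$$W=(u^2-v^2)z-2(s_*u,c_*v),$$
$$F=(u^2-v^2)|z|^2-4(s_*uz_1+c_*vz_2)+4s_*^2+4v^2(2-u^2+v^2).$$

**(i) $c_*s_*\neq0$ and $z_2=0\ne z_1$.** The components are $v=0$ and $u=2s_*/z_1$. On them, respectively,
$$P=(z_1u-2s_*)\big[up_1(3\ell-E)-z_1u+2s_*\big],$$
$$P=-v^2\big[(3\ell-E)(\ell+4c_*/z_1)+8-z_1^2-4u^2+4v^2\big].$$
The first bracket is a quintic with no $u^4$ term and with nonzero constant term, so it is not a fifth power. The second bracket is quadratic in $v^2$. Hence $\nu\le5$ off the node.

At the node, if $3\ell=E$, the orders are $(2,2)$ unless $3u^2p_1=c_*$ or $z_1^2+4u^2=8$. If $3\ell\ne E$, the first order is $1$. The second is then at most $4$, unless
$$(\ell+4c_*/z_1)(3\ell+20c_*/z_1)=8-z_1^2-4u^2 .$$
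Each of these three equations fails for large $z_1$. So they define a set of data of dimension at most $1$.

**(ii) $s_*=0$, $c_*=1$ and $z_1\ne0$.** The components are $v=0$ and $u=0$. On them, respectively,
$$P=u^2\big[(3\ell-E)\ell-|z|^2\big],\qquad\ell=\frac{|z|^2(u^2-1)}{2z_1},$$
$$P=-v\big[(3\ell-E)(v\ell+2p_2)+4v^3+(8-|z|^2)v-4z_2\big].$$
For real $E$, the first bracket has simple roots in $\ell$. The second bracket is a quintic. In the variable $v+2z_2/|z|^2$, its quartic coefficient is $0$ and its quadratic coefficient is $-36z_2/|z|^2$. So for $z_2\ne0$ it is not a fifth power, and $\nu\le5$ off the node.

At the node, $q>\frac14$ forces $z_2\ne0$. The first order is $4$ if $3\ell-E=-2z_1$, and $2$ otherwise. The second order exceeds $1$ only if $3\ell-E=-4z_1$. It is then $2$, unless $|z|^2=8+6z_2^2/z_1^2$. In particular, first order $4$ implies second order $1$. Again $\nu\ge6$ is confined to a curve of data.

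**(iii) $c_*=0$, $s_*=1$ and $z_2\ne0$.** Here $\mathcal C$ is the conic $u^2+v^2=1$, and $W\ne0$ on it. The polynomial $P$ has degree at most $6$ in $(u,v)$. It is nonzero at $(u,v)=(1,0)$, where $D=0\neq F$. So $\nu\le13$.

Let $z\to\infty$ along a real ray, and put $\varrho=uv|z|/z_2$. After normalization, $P$ subconverges either to $(u^2-v^2)(3\varrho^2-E'\varrho-1)$ for some $E'\in\mathbb C$, or to $(u^2-v^2)\varrho$. The zeros of $u^2-v^2$ are simple and are exactly the critical points of $\varrho$. There $\varrho$ is real, so it is not a double root of the quadratic. Thus the limits have zeros of order at most $3$ on the projective conic. The complex data with $\nu\ge6$ form a constructible set, which misses the far part of every such ray. That set has dimension at most $1$.

**(iv) $s_*=0$ and $z_1=0\ne z_2$, or $c_*=0$ and $z_2=0$.** Now $\mathcal C$ is a union of lines on which $u,v,W,F$ are constant. We have $W\ne0$, except on the line $v=0$, $u=z_1/2$ when $c_*=0$ and $z_1=\pm2$. That line has multiplicity $3$. On every other line, $P$ is a nonzero polynomial of degree at most $2$, so $\nu\le3$.

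### A.2 The conic

Let $\sin\delta\ne0$ and $c=\cos\delta$, and write $z=-2\alpha N_0-2\beta N_1$. With $\hat x=x^2-1$ and $\hat y=y^2-1$, the curve $\mathcal C$ is the plane conic
$$y-x=\alpha\hat x+\beta\hat y .$$
Put $X=1+2\alpha x$ and $Y=1-2\beta y$. Then $W=-yXN_0+xYN_1$ and $(x',y')=-\sin\delta\,(Y,X)$. On $\mathcal C$,
$$\begin{aligned}\hat\ell&:=\ell\sin\delta=(\beta+\alpha c)\hat x-(\alpha+\beta c)\hat y,\\ \hat D&:=-2D\sin\delta=xY(\hat x-c\hat y)+yX(\hat y-c\hat x),\\ F&=xy\big[X^2(2-x^2)+Y^2(2-y^2)\big]+2XY(\hat x\hat y-c),\\ \hat P&:=-2P\sin^2\delta=(3\hat\ell-\hat E)\hat D+2(1-c^2)F,\qquad\hat E=E\sin\delta .\end{aligned}$$
The last expression makes sense for all complex $\alpha,\beta,c,\hat E$, and has degree at most $6$ in $(x,y)$.

The conic is irreducible exactly when $(\alpha+\beta)(1+4\alpha\beta)\ne0$. At its points $\pm(1,1)$ we have $D=0$ and $F=|W|^2$. For real data, $W$ does not vanish at both. So $P\not\equiv0$, and $\nu\le13$ by Bézout's theorem.

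If the conic is reducible and $z\ne0$, it consists of two real crossing lines. On each line, $p$ is quadratic with leading coefficient a nonzero multiple of $z$. So $\ell$, $D$ and $P$ have degrees $2$, $4$ and $6$, and $\nu\le12$. If $z=0$, then $\mathcal C$ is the line $x=y$, $D$ is cubic, and $F$ is a nonzero constant. This proves (a).

The case $\alpha+\beta=0$, $z\neq0$ is A.1(i). Part (c) for the remaining data follows from the next two lemmas.

### A.3 Dimension of the exceptional data

Let $\Gamma_a$ be the conic with $\alpha=-1/(2a)$ and $\beta=a/2$. These are the conics with $1+4\alpha\beta=0$.

**Lemma A.1.** *Let $|a|$ be large. On $\Gamma_a$ we have $\nu\le5$ for all complex $c,\hat E$. On every irreducible conic sufficiently close to $\Gamma_a$, all zeros of $\hat P$ have order at most $4$, for all complex $c,\hat E$.*

*Proof.* Put $A=a+1/a$. One line of $\Gamma_a$ is $(x,y)=\big(1+(a-1)\tau,\ 1+(1/a-1)\tau\big)$, with the node at $\tau=1$. The other is obtained by changing the signs of $x,y,a,\hat E$. Define
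$$h_0=A+2c,\qquad h_1=(A-2)(A+1+c),\qquad h_2=(A-2)(A^2-2-2c),$$
$$\ell_0=2h_1\tau+h_2\tau^2,\qquad D_0=2h_0\tau+3h_1\tau^2+h_2\tau^3,\qquad F_0=h_0+(A^2-4)\tau(1+\tau).$$
Substitution gives $\hat\ell=\frac12\ell_0$, $\hat D=-(A-2)(1-\tau)D_0$ and $F=(A-2)(1-\tau)^2F_0$. So $\hat P$ is a nonzero multiple of $(1-\tau)Q$, where
$$Q=D_0\,(\ell_0+\varepsilon)-\tfrac43(1-c^2)(1-\tau)F_0,\qquad\varepsilon=-\tfrac23\hat E .$$
We also note that
$$\Delta:=h_0h_2-h_1^2=(A^2-4)(1-c^2),\qquad D_0(1)=(A+2)(A^2-A-1+c).$$

*Step 1: away from the node.* Suppose $h_2\ne0$. In the variable $\tau+h_1/h_2$, the quartic coefficient of $Q$ is $0$ and the quadratic coefficient is $-6h_1\Delta/h_2$. So $Q$ can be a fifth power only if it equals $h_2^2(\tau+h_1/h_2)^5$ and $h_1\Delta=0$.

If $\Delta=0$, then $c=\pm1$ and $h_1\ne0$. In this case $D_0$ divides $Q$ and has three distinct roots. If $h_1=0\ne\Delta$, then $Q(0)=-\frac43(1-c^2)h_0\ne0$. Both cases are excluded. If $h_2=0$, then $h_1\neq0$ and $Q$ is a cubic.

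We must also consider the normalized limits of $\hat P$ as $\hat E$ or $c$ tends to infinity. If $c$ stays bounded, $Q$ is replaced by $D_0$. If $c\to\infty$, it is replaced by a nonzero combination of $1-\tau$ and $4\tau+3(A-2)\tau^2-2(A-2)\tau^3$.

In all cases, the zeros off the node have order at most $4$, including those at infinity.

*Step 2: at the node.* For $c\to\infty$ the orders on the two lines are $(1,1)$ or $(2,2)$. For finite $c$, write $c=\gamma A^2$. As $A\to\infty$, and after rescaling $\varepsilon$,
$$A^{-6}Q\to\tau^2\big(3\gamma+(1-2\gamma)\tau\big)\big(2\gamma\tau+(1-2\gamma)\tau^2+\varepsilon\big)+\tfrac43\gamma^2(1-\tau)(2\gamma+\tau+\tau^2).$$

Suppose $3\hat\ell\ne\hat E$ at the node, allowing $\hat E=\infty$. Then $Q(1)=0$ only if $c=1+A-A^2$, which can hold for only one of $\pm A$. In that case $\gamma\to-1$, and the limit above is
$$3\tau^2(\tau-1)(3\tau^2-2\tau+\varepsilon)-\tfrac43(\tau-1)^2(\tau+2).$$
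It has no triple root at $1$, even for $\varepsilon=\infty$. So the orders are at most $(3,1)$.

Suppose $3\hat\ell=\hat E$ at the node. Then $Q=(\tau-1)R$, and
$$R(1)=R_A:=2(A^2-4)\big[(A^2-1)^2-(A-c)^2\big]+\tfrac43(1-c^2)(2A^2+A-8+2c).$$
As $A\to\infty$,
$$A^{-6}R_A\to\tfrac23(1+\gamma)(3-3\gamma-4\gamma^2),$$
$$A^{-6}R'(1)\to7-7\gamma-6\gamma^2,\qquad A^{-5}(R_A-R_{-A})\to\tfrac83\gamma(3-\gamma).$$
The first limit has no root in common with either of the others. So the orders are $(2,2)$ or $(3,2)$.

In the case $(3,2)$, we have $D_0(1)\ne0$ on the line of order $3$. Indeed, $D_0(1)=0$ would give $R_A=4(1-c^2)(A-2)\ne0$. This proves the first assertion.

*Step 3: nearby conics.* Suppose that irreducible conics tending to $\Gamma_a$ carry zeros of order at least $5$. By Steps 1 and 2, these zeros tend to the node, and the limiting orders are $(3,2)$.

Choose affine coordinates at the centre in which the conics are $\zeta_1\zeta_2=\epsilon$, with $\epsilon\to0$. On them,
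$$\hat P=a_0+\sum_{i\ge1}\big(a_i\zeta_1^i+b_i\zeta_2^i\big),$$
where $a_3$ and $b_2$ have nonzero limits. At the centre, $\hat D$ vanishes and $F$ vanishes to second order. Hence $(a_1,b_1)$ is a multiple of $d\hat D$, up to $O(\epsilon)$. Since $D_0(1)\ne0$, we obtain
$$|b_1|\le C(|a_1|+|\epsilon|).$$

Let the zero be $(t,t')$. Put $(\zeta_1,\zeta_2)=(t\sigma,t'/\sigma)$ and normalize $\hat P$. A subsequence converges to a nonzero combination of $\sigma^{-2},\dots,\sigma^3$ with a fivefold zero at $1$. This is a multiple of $\sigma^{-2}(\sigma-1)^5$, all of whose coefficients are nonzero. Therefore
$$|a_1t|\asymp|t|^3\asymp|b_1t'|\asymp|t'|^2 .$$
So $|a_1|\asymp|t|^2$, $|b_1|\asymp|t|^{3/2}$ and $|\epsilon|\asymp|t|^{5/2}$. This contradicts the bound on $b_1$. ∎

**Lemma A.2.** *On a fixed real irreducible conic, only finitely many $c$ admit an $\hat E$ for which $\hat P$ has a zero of order at least $5$.*

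*Proof.* The set of such $c\in\mathbb C$ is constructible. If it is infinite, it contains a sequence tending to $1$. Let $\varrho=x^2-y^2$, and let a dot denote the derivation $Y\partial_x+X\partial_y$. At $c=1$ we have $\hat\ell=(\alpha+\beta)\varrho$ and $\hat D=\frac12\varrho\dot\varrho$.

The zeros cannot escape to infinity. There $\hat\ell$ and $\hat D$ have poles of orders $(2,4)$, or $(4,7)$ for a parabola, and the term with $F$ is negligible against $\hat\ell\hat D$. Rescaling would produce a nonzero combination of two monomials with a multiple nonzero root.

So $\varrho\dot\varrho\,(3(\alpha+\beta)\varrho-\hat E)$, or $\varrho\dot\varrho$, has a zero of order at least $5$. This requires a critical point of $\varrho$ at which $\varrho=0$ or $\ddot\varrho=0$.

At a critical point $xY=yX$. Here $xy\neq0$, because the origin is not on the conic. So $X=hx$ and $Y=hy$ for some $h\ne0$, and we find
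$$2(\alpha+\beta)=\frac1y-\frac1x,\qquad\ddot\varrho=\frac{2h(y^3-x^3)}{xy}.$$
In particular $y\ne x$. If $y=-x$, the equation of the conic gives $(\alpha+\beta)^2=-1$. If $y/x$ is a primitive cube root of unity, its real part gives $8(\alpha+\beta)^2=-9$. Both are impossible for real $\alpha,\beta$. ∎

Consider the complex triples $(\alpha,\beta,c)$ for which the conic is irreducible and $\nu\ge6$ occurs. They form a constructible set. By Lemma A.1, its projection to the $(\alpha,\beta)$-plane omits an open set, so it lies in a curve. By Lemma A.2, the fibres over real points are finite. Hence the real triples form a set of dimension at most $1$.

On the surface $1+4\alpha\beta=0$, the data with $\nu\ge6$ likewise form a constructible set. It omits all large $a$, so it lies in a curve. Together with A.1, this proves (c).

### A.4 Finiteness for fixed data

On each component $P\not\equiv0$ for every $E$, so $3\ell-F/D$ is not constant. A point with $\nu\ge6$ is a critical point of this function, a zero of $D$, or the node. There are finitely many such points.

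Suppose that a real point with $q>\frac14$ has $\nu\ge6$ for infinitely many $E$. Then $D=F=0$ there. Moreover, the number $\nu$ computed with $D$ in place of $P$ is at least $6$. From $D=0$ we get $B^2=q|W|^2$, hence $0=xyF=(1-4q)|W|^2$ and $W=0$.

This cannot happen in case A.1(iii). Nor can it happen on an irreducible conic, where $W=0$ would give $x=y=0$ or $X=Y=0$.

On all other components, $D$ has degree at most $4$. At a node, $D$ has order $1$ on one branch. For $\sin\delta\ne0$, this holds because $W$ is a coordinate system at the node and $p\ne0$. In case A.1(ii), it holds because $D=-v(v\ell+2p_2)$ on $u=0$, with $p_2\ne0$ at the node. So the number computed with $D$ is at most $5$, a contradiction. This proves (b). ∎
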